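\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Cherry-picking Criterion\\ for Network Containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic way to compare two phylogenetic networks is to ask whether one contains the other.
Janssen and Murakami answered this question for tree-child networks that have the same leaves and lie in the same reconstructible class: containment holds exactly when a tree-child sequence of the larger network also reduces the smaller one.
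We give a short, self-contained proof of their theorem.
Both directions follow from one lemma about picking a single pair, which treats all four reconstructible classes at once and needs neither binary refinements nor explicit embeddings.
The proof works under a weaker hypothesis, so the two networks may also come from different classes.
We then recover the linear-time algorithm for semi-binary tree-child networks as a single bottom-up pass.
\end{abstract}

\section{Introduction}\label{sec:intro}

When lineages hybridize or exchange genes, the history of a set of species is a network, although an individual gene will usually still follow a tree inside it.
Testing a proposed network against a gene tree on the same species is the {\sc Tree Containment} problem.
It is NP-complete in general~\cite{kanj}.
For binary tree-child networks it was solved in polynomial time by van Iersel, Semple and Steel~\cite{viss} and later in linear time (see, e.g.,~\cite{gunawan}).
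Ugurlu and Zhang~\cite{uz} recently gave polynomial-time algorithms for tree-child networks with unrestricted degrees.

Janssen and Murakami~\cite{jm21} (see also~\cite{jm20}) replaced the gene tree by a second network, and called the resulting problem {\sc Network Containment}.
Their tool is the \emph{tree-child sequence} (TCS) of Linz and Semple~\cite{ls}, a list of pairs of leaves that describes how to take a network apart from below.
Their main theorem concerns tree-child networks $N$ and $N'$ on the same leaves that belong to the same \emph{reconstructible class}.
It states that, for any TCS of $N$, the network $N$ contains $N'$ if and only if this sequence reduces $N'$.
From it they derive a linear-time algorithm for semi-binary tree-child networks.

Most of the work in~\cite{jm21} goes into showing that reduction implies containment.
The two networks are replaced by binary refinements, and an embedding between the refinements is built edge by edge, in three cases.
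A further argument then carries this embedding back through the contractions that each class requires.
The converse is a separate induction over subnetworks, with its own case analysis.
The algorithm also relies on results about reordering a TCS, and on maintaining the set of pairs that are available for picking.

In this paper, we prove the theorem directly on the given networks.
Picking a pair deletes one edge, and putting this edge back creates at most two edges that can be contracted.
The only possible obstacle to extending a containment over this step is that one of these two edges is contracted in $N$ but not in $N'$.
A simple condition on degrees, which we call \emph{compatibility}, rules this out, and it holds within every reconstructible class.
This gives Lemma~\ref{lem:onepair}, and each direction of the theorem is then a few lines long.
Table~\ref{tab:results} lists the results.

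Several ingredients come from earlier work.
Simplifying both inputs at a cherry is a familiar step in algorithms for {\sc Tree Containment}~\cite{bs,gambette}.
The ways of undoing a reduction (Observation~\ref{obs:add}) are the constructions of~\cite{jm21}.
That paper also has the idea of following both networks along the sequence, and versions of the two halves of Lemma~\ref{lem:onepair}: the first for subnetworks of tree-child networks, the second for binary networks.
The decomposition into paths in Lemma~\ref{lem:tcs} is of the kind that underlies the lineage taxon strings of Zhang et al.~\cite{zhang}.
Our contribution is the compatibility condition and the short joint treatment of deletion and contraction that it allows.
No result of these papers is used in the proofs.

\begin{table}[h]
\caption{When reduction of $N'$ by a sequence of $N$ is related to containment of $N'$ in $N$. The leaf sets are equal, except in the first row, where $L(N')\subseteq L(N)$ is enough.}
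\label{tab:results}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|l|l|}
\hline
\textbf{Result} & \textbf{$N$ and $N'$} & \textbf{Sequence} & \textbf{Reduction}\\ \hline\hline
Theorem~\ref{thm:cps} & compatible & minimal CPS & $\Rightarrow$ containment\\ \hline
Theorem~\ref{thm:main} & compatible & TCS & $\Leftrightarrow$ containment\\ \hline
Corollary~\ref{cor:jm} & tree-child, same reconstructible class & TCS & $\Leftrightarrow$ containment\\ \hline
Corollary~\ref{cor:sb} & tree-child, semi-binary & TCS & $\Leftrightarrow$ subnetwork\\ \hline
\end{tabular}
\end{table}

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} sets up cherry-picking and introduces compatibility.
Section~\ref{sec:containment} proves the lemma on a single pair and deduces that reduction implies containment.
Section~\ref{sec:tcs} adds the converse for tree-child sequences, which completes the proof of the theorem.
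The algorithm is in Section~\ref{sec:computation}, and Section~\ref{sec:discussion} discusses the role of the hypotheses.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of~\cite{jm21}.

\begin{definition}
A \emph{network} is a directed acyclic multigraph with a single source, the \emph{root}, which has outdegree~1.
Its sinks, the \emph{leaves}, have indegree~1 and carry distinct labels.
Every other node is a \emph{tree node} (indegree~1, outdegree at least~2) or a \emph{reticulation} (indegree at least~2, outdegree~1).
\end{definition}

We write $L(N)$ for the leaf set of $N$, and we regard networks as equal if there is a label-preserving isomorphism between them.
A \emph{multifurcation} is a node of outdegree at least~3, and a \emph{multi-reticulation} is a node of indegree at least~3.
A network without multifurcations is \emph{semi-binary}, and it is \emph{binary} if it has no multi-reticulations either.
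Degrees are unrestricted unless we say otherwise.
A network is \emph{tree-child} if each non-leaf node has a child of indegree~1.
The \emph{reticulation number} of a network with node set $V$ and edge set $E$ is $|E|-|V|+1$.
To \emph{suppress} a node of indegree and outdegree~1 is to replace it and its two edges by one edge.

A \emph{tt-edge} joins two tree nodes and an \emph{rr-edge} joins two reticulations.
Tree-child networks have no rr-edges.
For a set $F$ of tt- and rr-edges of $N$, let $N/F$ be the network obtained by contracting $F$, keeping any parallel edges.
Such a contraction turns tree nodes into tree nodes and reticulations into reticulations.

\subsection{Cherry-picking sequences}

\subsubsection{Reducible pairs}

\begin{definition}
Let $x\ne y$ be leaves of $N$, with parents $p_x$ and $p_y$.
The pair $(x,y)$ is a \emph{cherry} if $p_x=p_y$, and a \emph{reticulated cherry} if $p_x$ is a reticulation and a child of $p_y$.
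In both cases it is \emph{reducible}.
The network $N(x,y)$ is formed by deleting the edge $p_yx$ and the leaf $x$ in the first case, or one edge $p_yp_x$ in the second, and then suppressing all nodes of indegree and outdegree~1.
For any other pair of distinct labels, $N(x,y)=N$.
\end{definition}

Given a sequence $S=(x_1,y_1),\dots,(x_k,y_k)$, we put $N_0=N$ and $N_i=N_{i-1}(x_i,y_i)$, and likewise for a second network $N'$.
The sequence \emph{reduces} $N$ if $N_k$ is a \emph{single-leaf network}, that is, one edge from the root to a leaf.

\begin{definition}
The sequence $S$ is a \emph{minimal cherry-picking sequence (CPS) of $N$} if it reduces $N$ and each $(x_i,y_i)$ is reducible in $N_{i-1}$.
It is a \emph{tree-child sequence (TCS) of $N$} if, in addition, $x_i\ne y_j$ whenever $i<j$.
\end{definition}

As in~\cite{jm21}, a TCS \emph{of $N$} is thus understood to be minimal.

\subsubsection{Adding pairs to networks}

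Fix a pair $(x,y)$, and let $J$ be a network with $y\in L(J)$.
We form $J^+$ as follows (see Figure~\ref{fig:add}).
Subdivide the edge into $y$ by a node $q$.
If $x\notin L(J)$, add a leaf $x$ and the edge $qx$.
Otherwise, subdivide the edge into $x$ by a node $p$ and add the edge $qp$.
The tt- and rr-edges of $J^+$ are those of $J$ together with at most two others, which we call \emph{new}:
\begin{itemize}
\item a tt-edge into $q$, if the parent of $y$ in $J$ is a tree node;
\item an rr-edge into $p$, if $x\in L(J)$ and its parent in $J$ is a reticulation.
\end{itemize}
Contracting the first creates a multifurcation, and contracting the second creates a multi-reticulation.

\begin{observation}\label{obs:add}
Let $J$ be a network with $y\in L(J)$.
\begin{enumerate}
\item[(i)] The networks $K$ in which $(x,y)$ is reducible and $K(x,y)=J$ are exactly the networks $J^+/A$, where $A$ is a set of new edges.
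\item[(ii)] If $F$ is a set of tt- and rr-edges of $J$, then $(J/F)^+=J^+/F$, and $J^+$ and $(J/F)^+$ have the same new edges.
\end{enumerate}
\end{observation}

\begin{proof}
(i) The pair is reducible in each $J^+/A$, and reducing it gives back $J$.
Conversely, take such a $K$.
If the parent of $y$ in $K$ is suppressed by the reduction, it plays the role of $q$.
If not, it is still the parent of $y$ in $J$, and contracting the new tt-edge reattaches the deleted edge to it.
For a reticulated cherry, the same applies to the parent of $x$, the node $p$ and the new rr-edge.

(ii) Only edges into leaves are subdivided, and these are not in $F$.
Contracting $F$ does not change the type of the parent of a leaf.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,
  dot/.style={circle,fill,inner sep=1.7pt},
  sq/.style={rectangle,fill,inner sep=2.6pt}]
\begin{scope}
  \node[sq] (r) at (0,1.7) {};
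  \node[dot] (t) at (1.2,1.7) {};
  \node[dot,label=below:$x$] (x) at (0,0) {};
  \node[dot,label=below:$y$] (y) at (1.2,0) {};
  \draw (-0.3,2.2)--(r)--(0.3,2.2) (1.2,2.2)--(t)--(1.7,1.3) (r)--(x) (t)--(y);
  \node at (0.6,-1) {$J$};
\end{scope}
\begin{scope}[xshift=4cm]
  \node[sq] (r) at (0,1.7) {};
  \node[dot] (t) at (1.2,1.7) {};
  \node[sq,label=left:$p$] (p) at (0,0.6) {};
  \node[dot,label=right:$q$] (q) at (1.2,0.9) {};
  \node[dot,label=below:$x$] (x) at (0,0) {};
  \node[dot,label=below:$y$] (y) at (1.2,0) {};
  \draw (-0.3,2.2)--(r)--(0.3,2.2) (1.2,2.2)--(t)--(1.7,1.3) (y)--(q)--(p)--(x);
  \draw[dashed] (r)--(p) (t)--(q);
  \node at (0.6,-1) {$J^+$};
\end{scope}
\begin{scope}[xshift=8cm]
  \node[sq] (r) at (0,1.1) {};
  \node[dot] (t) at (1.2,1.7) {};
  \node[dot,label=below:$x$] (x) at (0,0) {};
  \node[dot,label=below:$y$] (y) at (1.2,0) {};
  \draw (-0.4,2.2)--(r)--(0.3,2.2) (1.2,2.2)--(t)--(1.7,1.3) (y)--(t)--(r)--(x);
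  \node at (0.6,-1) {$J^+/A$};
\end{scope}
\end{tikzpicture}
\caption{Adding $(x,y)$ when both new edges (dashed) exist. On the right, both have been contracted. Squares are reticulations, and edges point downwards.}
\label{fig:add}
\end{figure}

\subsection{CPN classes}

A \emph{class of cherry-picking networks (CPNs)} consists of all networks that can be grown from a single-leaf network by steps $J\mapsto J^+/A$, for varying pairs, under a fixed rule for choosing $A$.
The rule makes three choices: whether to contract the new tt-edge when a cherry is added, whether to contract it when a reticulated cherry is added, and whether to contract the new rr-edge.
This gives the eight classes of~\cite{jm21}.
A class is \emph{reconstructible} if no two distinct members have a minimal CPS in common.
We need only the following property of such classes.

\begin{definition}
An ordered pair of networks $(N,N')$ is \emph{compatible} if both of the following hold:
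\begin{itemize}
\item $N$ has no multifurcation, or $N'$ has no tt-edge;
\item $N$ has no multi-reticulation, or $N'$ has no rr-edge.
\end{itemize}
\end{definition}

A reduction raises no degree, and any edge that it creates ends in a leaf.
Hence, if $(N,N')$ is compatible, then so is $(N_i,N'_i)$ for every sequence and every $i$.

\begin{lemma}\label{lem:classes}
Any two networks in the same reconstructible class form a compatible pair.
\end{lemma}

\begin{proof}
A rule contracts new rr-edges always or never.
Accordingly, the members of its class have no rr-edges or no multi-reticulations.
The same argument applies to tt-edges and multifurcations, provided that the first two choices of the rule agree.

Suppose that they disagree.
Let $G$ be the network on $\{1,2,3\}$ in which the child of the root has children $v$, $w$ and $3$, the tree node $v$ has children $1$ and $w$, and the reticulation $w$ has child $2$.
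Starting from the cherry on $\{1,3\}$, we obtain $G$ by adding the two pairs $(2,1)$ and $(2,3)$, in the order that makes the rule contract the new tt-edge for $(2,3)$ and not for $(2,1)$.
By symmetry, the class also contains the network $G'\neq G$ obtained by exchanging the labels $1$ and $3$.
As $(2,3),(2,1),(1,3)$ is a minimal CPS of both $G$ and $G'$, the class is not reconstructible.
\end{proof}

\section{Reduction and containment}\label{sec:containment}

\subsection{Subnetworks}

A \emph{route} is a directed path from the root to a leaf.
If $H$ is a non-empty union of routes, we write $[H]$ for the network obtained from $H$ by suppressing all nodes of indegree and outdegree~1.

\begin{definition}
The \emph{subnetworks} of $N$ are the networks $[H]$, where $H$ is a non-empty union of routes of $N$.
We say that $N$ \emph{contains} $N'$, and write $N'\preceq N$, if $N'$ arises from a subnetwork of $N$ by contracting edges, with leaves remaining leaves.
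\end{definition}

A union of routes is the image of a root-preserving embedding, so these are the notions of~\cite{jm21}.
Note that $N(x,y)$ is always a subnetwork of $N$.
We first record two routine facts.

\begin{lemma}\label{lem:routine}
If $N'\preceq N$, then $N'=K/F$ for a subnetwork $K$ of $N$ and a set $F$ of tt- and rr-edges of $K$.
Moreover, $\preceq$ is transitive.
\end{lemma}

\begin{proof}
Let $N'$ arise from a subnetwork $M$ of $N$ by contracting arbitrary edges, and let $H$ be a union of routes of $N'$.
We show that $[H]=K/F$ for a subnetwork $K$ of $M$, and hence of $N$, and a set $F$ of tt- and rr-edges of $K$.
The case $H=N'$ is the first claim, and the general case gives the second.

Each node $w$ of $H$ comes from merging a set $B_w$ of nodes of $M$.
If $w$ is not a reticulation of $N'$, then $B_w$ has a single point of entry: the root of $M$, or the head of the only edge into $B_w$.
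Walking backwards from any node of $B_w$ leads to this point.
So a minimal out-tree inside $B_w$ joins it to the edges of $H$ that leave $B_w$, or to $w$ if $w$ is a leaf.
If $w$ is a reticulation, then only one edge leaves $B_w$, and walking forwards gives a minimal in-tree that joins the edges of $H$ entering $B_w$ to this edge.
These trees and the edges of $H$ form a union of routes of $M$; let $K$ be the corresponding subnetwork.
The edges of $K$ that lie within an out-tree, other than a path to a leaf or from the root, are tt-edges, and those within an in-tree are rr-edges.
The excepted paths have already shrunk to the leaf or the root by suppression.
Contracting the tt- and rr-edges within the trees gives $[H]$.
\end{proof}

\subsection{Picking one pair}

The next lemma is the core of the paper.
It does not require either network to be tree-child.

\begin{lemma}\label{lem:onepair}
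Let $N$ and $N'$ be networks, and let $(x,y)$ be reducible in $N$.
\begin{enumerate}
\item[(a)] If $N'\preceq N$ and $y\in L(N')$, then $N'(x,y)\preceq N(x,y)$.
\item[(b)] If $N'(x,y)\preceq N(x,y)$ and $(N,N')$ is compatible, then $N'\preceq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the edge of $N$ that the reduction deletes, and let $P$ be the path that starts with $e$ and ends in $x$.
The subnetworks of $N(x,y)$ are the networks $[H]$, where $H$ is a union of routes of $N$ that avoids $e$.
If such an $H$ contains $y$, then $H\cup P$ is also a union of routes.
Every union of routes that contains both $y$ and $e$ has this form, since its routes through $e$ can be diverted to $y$.
In $[H\cup P]$, the pair $(x,y)$ is a reticulated cherry if $x\in H$ and a cherry if not, and reducing it gives $[H]$.
By Observation~\ref{obs:add}(i),
\begin{equation}\label{eq:key}
[H\cup P]=[H]^+/A\quad\text{for some set $A$ of new edges.}
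\end{equation}

(a) By Lemma~\ref{lem:routine}, $N'$ is obtained by contracting tt- and rr-edges in a subnetwork of $N$, given by a union of routes that contains $y$.
If this union avoids $e$, then $N'(x,y)\preceq N'\preceq N(x,y)$.
Otherwise it equals $H\cup P$ for some $H$ as above.
Put $J=[H]$.
By~\eqref{eq:key}, $N'$ is obtained from $J^+$ by contracting a set $F$ of tt- and rr-edges of $J$ and a set $B$ of new edges.
Thus $N'=(J/F)^+/B$, and Observation~\ref{obs:add} gives $N'(x,y)=J/F\preceq N(x,y)$.

(b) If $(x,y)$ is not reducible in $N'$, then $N'=N'(x,y)\preceq N(x,y)\preceq N$.
Otherwise, use Lemma~\ref{lem:routine} to write $N'(x,y)=J/F$ with $J=[H]$, where $H$ avoids $e$ and contains $y$.
By Observation~\ref{obs:add},
\[
N'=(J/F)^+/B=J^+/(F\cup B)\quad\text{for some set $B$ of new edges.}
\]
By~\eqref{eq:key}, $J^+/A$ is a subnetwork of $N$, so it suffices to show that $A\subseteq B$.
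If $A$ contains the new tt-edge, then $J^+/A$ has a multifurcation, and hence so does $N$.
By compatibility $N'$ has no tt-edge, so this edge lies in $B$.
The same argument, with multi-reticulations, applies to the new rr-edge.
\end{proof}

\subsection{Reduction implies containment}

\begin{theorem}\label{thm:cps}
Let $(N,N')$ be compatible, with $L(N')\subseteq L(N)$.
If a minimal CPS of $N$ reduces $N'$, then $N'\preceq N$.
\end{theorem}

\begin{proof}
Let $i$ be least such that $N'_i$ is a single-leaf network.
Its leaf belongs to $N_i$: for $i=0$ this is assumed, and for $i>0$ the leaf is $y_i$.
A route to this leaf shows that $N'_i\preceq N_i$.
Now apply Lemma~\ref{lem:onepair}(b) $i$ times.
\end{proof}

\section{Tree-child sequences}\label{sec:tcs}

\subsection{Containment implies reduction}

\begin{theorem}\label{thm:main}
Let $(N,N')$ be compatible, with $L(N')=L(N)$, and let $S$ be a TCS of $N$.
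Then $N'\preceq N$ if and only if $S$ reduces $N'$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:cps}.
For the other, let $N'\preceq N$ and $S=(x_1,y_1),\dots,(x_k,y_k)$.
A leaf can only be deleted as the first coordinate of a pair, and $y_i$ is not among $x_1,\dots,x_{i-1}$.
Hence $y_i\in L(N'_{i-1})$ for every $i$, and $k$ applications of Lemma~\ref{lem:onepair}(a) give $N'_k\preceq N_k$.
Since $N_k$ is a single-leaf network, so is $N'_k$.
\end{proof}

\begin{remark}
The second half of this proof does not use compatibility.
It also allows $S$ to contain pairs that are not reducible in $N$ at their turn, because for such a pair $N'_i\preceq N'_{i-1}\preceq N_{i-1}=N_i$.
\end{remark}

Together with Lemma~\ref{lem:classes}, Theorem~\ref{thm:main} gives the main theorem of Janssen and Murakami.

\begin{corollary}[\cite{jm21}]\label{cor:jm}
Let $N$ and $N'$ be tree-child networks on the same leaf set that lie in the same reconstructible class, and let $S$ be any TCS of $N$.
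Then $N$ contains $N'$ if and only if $S$ reduces $N'$.
\end{corollary}

Theorem~\ref{thm:main} covers more than this.
For example, two tree-child networks are compatible as soon as $N$ is semi-binary, whatever the degrees in $N'$.
When both are semi-binary, no contractions are needed.

\begin{corollary}[\cite{jm21}]\label{cor:sb}
Let $N$ and $N'$ be semi-binary tree-child networks on the same leaf set, and let $S$ be any TCS of $N$.
Then $N'$ is a subnetwork of $N$ if and only if $N$ contains $N'$, if and only if $S$ reduces $N'$.
\end{corollary}

\begin{proof}
The pair is compatible, so we need only show that $N'=[H]/F$ forces $F=\emptyset$.
There is no tt-edge in $F$, as $N'$ has no multifurcation.
From any reticulation $v$ of $[H]$, a path of $N$ leads to a leaf through nodes of indegree~1.
Every route to that leaf includes this path, so $H$ includes it, and the child of $v$ in $[H]$ is not a reticulation.
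Thus $[H]$ has no rr-edge.
\end{proof}

\subsection{Finding a sequence}

It remains to show that a tree-child network has a TCS.
We can read one off directly.
At each non-leaf node of a tree-child network $N$, \emph{mark} one edge to a child of indegree~1.
The marked edges partition the nodes into directed paths, each ending in a leaf.
Let $t(v)$ be the leaf on the path of $v$.

\begin{lemma}\label{lem:tcs}
List the unmarked edges of $N$ so that their tails are in reverse topological order, and replace each edge $uv$ by the pair $(t(v),t(u))$.
The result is a TCS of $N$.
\end{lemma}

\begin{proof}
The head $v$ of an unmarked edge $uv$ has no marked incoming edge, so it is the first node of its path.
All nodes of this path are therefore strictly below $u$.
If $u'v'$ is $uv$ or comes later in the list, then $u'$ is not strictly below $u$, and so $t(u')\ne t(v)$.
This shows that each pair has distinct coordinates, and that $x_i\ne y_j$ for $i<j$.

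We show by induction that each pair is reducible at its turn and deletes its own unmarked edge.
(If this is the last edge into a marked path, then that path, by now a single leaf, goes with it.)
When the turn of $uv$ comes, all unmarked edges with tails strictly below $u$ have been deleted, and none with a tail strictly above $u$ has.
So $t(u)$ and $t(v)$ are still present, and all nodes strictly between $u$ and $t(u)$, or between $v$ and $t(v)$, have been suppressed.
So has $v$, unless it equals $t(v)$ or is still a reticulation.
Hence $u$ is the parent of $t(u)$, and the edge $uv$ now leads either to $t(v)$ or to a reticulation with child $t(v)$.
This proves the claim.
At the end only the marked path of the root is left, and it has been suppressed to one edge.
\end{proof}

\section{Computational aspects of containment}\label{sec:computation}

Algorithm~\ref{alg:contains} applies the sequence of Lemma~\ref{lem:tcs} to $N'$ as it is produced.
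It never modifies $N$, and it never searches for a reducible pair.

\begin{algorithm}[H]
\KwData{Semi-binary tree-child networks $N$ and $N'$ on the same leaf set $X$}
\KwResult{Yes if $N$ contains $N'$, and No otherwise}
At each non-leaf node of $N$, mark one edge to a child of indegree~1\;
\For{each node $u$ of $N$, in reverse topological order}{
  Set $t(u)=u$ if $u$ is a leaf, and otherwise $t(u)=t(c)$ for the marked edge $uc$\;
  \For{each unmarked edge $uv$}{
    Replace $N'$ by $N'(t(v),t(u))$\;
  }
}
\Return Yes if $N'$ is a single-leaf network, and No otherwise\;
\caption{{\sc Contains}$(N,N')$}\label{alg:contains}
\end{algorithm}

\begin{theorem}[\cite{jm21}]\label{thm:linear}
Let $N$ and $N'$ be semi-binary tree-child networks on $X$, and let $r$ be the reticulation number of $N$.
Whether $N$ contains $N'$ can be decided in $O(|X|+r)$ time.
\end{theorem}

\begin{proof}
Algorithm~\ref{alg:contains} is correct by Lemma~\ref{lem:tcs} and Corollary~\ref{cor:sb}.
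There are $|V|-|X|$ marked edges in $N$, and hence $|X|+r-1$ unmarked ones.
Each tree node is the tail of an unmarked edge, and there are at most $r$ reticulations, so $N$ has size $O(|X|+r)$.
If $N'$ has more edges than $N$, we can answer No without reading the rest of it.

Marking, topological sorting and computing $t$ take linear time.
As $N'$ stays semi-binary, we can test whether $(x,y)$ is reducible by inspecting the at most two children of the parent of $y$.
With doubly linked incidence lists, the deletion and the suppressions take constant time as well.
\end{proof}

Taking a proper subnetwork or contracting an edge lowers the number of edges.
So $N'=N$ exactly when $N'\preceq N$ and the two have equally many edges, and isomorphism of semi-binary tree-child networks is decided within the same time bound.

\section{Discussion}\label{sec:discussion}

We have derived the cherry-picking criterion for containment from a statement about one pair.
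Each hypothesis is used in one place, which makes its role easy to see.

Equality of the leaf sets and the tree-child condition on the sequence serve only to keep $y_i$ in $N'$ until $(x_i,y_i)$ is picked.
Without either of them, containment need not imply reduction.
An example for general cherry-picking sequences is given in~\cite{jm21}, and Kollmann, Murakami and Suzuki~\cite{kms} study what happens when the smaller network lacks some leaves.

Compatibility serves only to give $A\subseteq B$ in Lemma~\ref{lem:onepair}(b), and it cannot be omitted.
The networks $G$ and $G'$ in the proof of Lemma~\ref{lem:classes} are tree-child and have a TCS in common.
They are distinct and have equally many edges, so neither contains the other.

The arXiv version of~\cite{jm21} conjectures that the criterion extends to arbitrary tree-child networks if \emph{every} TCS of $N$ is required to reduce $N'$.
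When parallel edges are allowed, this fails.
Let $N=J^+/A$ and $N'=J^+$, where $J$ is the cherry on $\{x,y\}$ and $A$ consists of the new tt-edge.
Both networks are tree-child.
The only TCS of $N$ is $(x,y),(x,y)$, and it reduces $N'$, yet $N'$ has more edges than $N$.
Our argument does not decide the conjecture for networks without parallel edges.

\end{document}
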